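# A short proof of minimax and pointwise optimality in sequential changepoint detection and identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pergamenchtchikov, Tartakovsky and Spivak proposed a mixture procedure for detecting a change in one of several data streams and identifying the affected stream. They showed that it asymptotically minimizes moments of the detection delay, in the pointwise and minimax senses, for dependent observations and composite post-change hypotheses. We give a short, self-contained proof of this theorem under the same conditions. The proof needs no auxiliary Bayesian problem and no lower bound for identification, and it obtains all error probabilities from one inequality.

## 1. Introduction

A change detection-identification procedure must raise an alarm soon after a change and report which of several possible changes has occurred. Nikiforov [3] formulated the minimax version of this problem for independent observations and simple hypotheses. Lai [1, 2] developed information bounds for dependent observations, including bounds under constraints on error probabilities in a time window. Tartakovsky [6] treated general multistream models with composite hypotheses in a Bayesian setting. Building on this work and on the single-stream theory of [4], Pergamenchtchikov, Tartakovsky and Spivak [5, Theorem 3] proved pointwise and minimax asymptotic optimality under local constraints on false alarms and misidentification.

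The proof in [5] is the only one we know of. It places the class of interest between two Bayesian classes and bounds two kinds of Bayesian error probabilities separately. It then proves Bayesian lower bounds for detection and for identification, and transfers them to the original class.

The purpose of this paper is to prove the same theorem without these steps. Three observations make this possible.

1. Under the hypotheses of the theorem, the optimal delay is determined to first order by the false alarm level alone. The lower bound for identification can therefore be dropped.
2. The remaining lower bound follows directly from the false alarm constraint in the first window. No prior distribution enters it.
3. When the procedure stops, a single likelihood ratio dominates those of the competing hypotheses. Integrating it once gives both error constraints, with exactly the thresholds of [5].

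The tools are classical. The error bound is an argument of the type used by Ville [7] and Wald [8], and the change of measure at a fixed horizon follows Lai [1]. The delay estimate keeps one term of the mixture and sums the tail probabilities, as in [4–6]. For independent observations, Warner and Fellouris [9] noted the ordering of information numbers behind the first observation, and proved optimality of the min-CuSum rule when the false alarm constraint dominates. Our contribution is the reduction of the general theorem to these elementary steps. No result of the cited papers is used in the proof.

Sections 2 and 3 give the notation and the conditions on the model. Section 4 defines the procedure and bounds its error probabilities. Section 5 contains the lower bound, and Section 6 the upper bound and the theorem. Section 7 records two by-products.

## 2. Basic notation

There are $N$ independent streams $(X_{i,n})_{n\ge1}$, $1\le i\le N$, and $\mathcal F_n$ is generated by all observations up to time $n$. Under $\mathsf P^*$ no change occurs, and $X_{i,l}$ has conditional density $f^*_{i,l}$ given the past of its stream. Under $\mathsf P_{i,k,\theta}$ this density is replaced by $f_{i,\theta,l}$ in stream $i$ at all times $l>k$. Here $k\ge0$, and $\theta$ belongs to an open set $\Theta_i\subseteq\mathbb R^m$. The log-likelihood ratios are

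$$
Z^k_{i,n}(\theta)=\sum_{l=k+1}^n\log\frac{f_{i,\theta,l}(X_{i,l}\mid X_{i,1},\dots,X_{i,l-1})}{f^*_{i,l}(X_{i,l}\mid X_{i,1},\dots,X_{i,l-1})},
$$

with $Z^k_{i,n}=0$ for $n\le k$. As in [5], they are taken to be finite, and their suprema and infima over parameters to be measurable. The only structural property of the model that we use is

$$
\mathsf P_{i,k,\theta}(E)=\mathsf E^*\big[e^{Z^k_{i,n}(\theta)}\mathbf 1_E\big],\qquad E\in\mathcal F_n. \tag{2.1}
$$

In particular, $\mathsf P_{i,k,\theta}=\mathsf P^*$ on $\mathcal F_k$.

A procedure $\delta=(T,d)$ consists of a stopping time $T\ge1$, almost surely finite under every $\mathsf P_{i,k,\theta}$, and an $\mathcal F_T$-measurable decision $d\in\{1,\dots,N\}$ defined on $\{T<\infty\}$. For a fixed $r\ge1$ its risk is

$$
\mathcal R_{i,k,\theta}(\delta)=\mathsf E_{i,k,\theta}\big[(T-k)^r\mathbf 1_{\{d=i\}}\mid T>k\big].
$$

Take a matrix $\beta=(\beta_{i,j})$ with entries in $(0,1)$, a window length $m^*\ge1$ and a horizon $k^*\ge m^*+1$. The class $\mathcal H=\mathcal H(\beta,k^*,m^*)$ consists of the procedures such that, for all $i$,

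$$
\mathsf P^*(T<k+m^*,\ d=i\mid T\ge k)\le\beta_{i,i},\qquad 1\le k\le k^*-m^*, \tag{2.2}
$$

$$
\mathsf P_{i,k,\theta}(d=j\mid T>k)\le\beta_{i,j},\qquad 0\le k\le k^*,\quad j\ne i,\quad \theta\in\Theta_i. \tag{2.3}
$$

Unless indicated otherwise, limits are taken as $\beta_{\max}=\max_{i,j}\beta_{i,j}\to0$, with $m^*$ and $k^*$ depending on $\beta$. We write $x\sim y$ for $x/y\to1$, and put

$$
\ell_i=|\log\beta_{i,i}|,\qquad \bar\ell_i=\max_{j}|\log\beta_{j,i}|,\qquad s=1+\operatorname{tr}\beta .
$$

## 3. Main conditions

Let $I_{i,j}$ be continuous functions on $\Theta_i\times\Theta_j$, bounded away from zero and infinity, and let $I_i(\theta)=I_{i,i}(\theta,\theta)$. Put

$$
B_\zeta(\theta)=\{u\in\Theta_i:|u-\theta|<\zeta\},\qquad Z^*_{j,n}=\max_{0\le l\le n}\ \sup_{\vartheta\in\Theta_j}Z^l_{j,n}(\vartheta).
$$

The following are the conditions of [5] on the model. Both refer to the same functions $I_{i,j}$.

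$(\mathbf A_1)$ *For all $i$, $k\ge0$, $\varepsilon>0$, $\theta\in\Theta_i$, $j\ne i$ and $\vartheta\in\Theta_j$, as $n\to\infty$,*

$$
\mathsf P_{i,k,\theta}\big(Z^k_{i,k+n}(\theta)>(1+\varepsilon)I_i(\theta)n\big)\to0, \tag{3.1}
$$

$$
\mathsf P_{i,k,\theta}\big(Z^k_{i,k+n}(\theta)-Z^k_{j,k+n}(\vartheta)>(1+\varepsilon)I_{i,j}(\theta,\vartheta)n\big)\to0. \tag{3.2}
$$

$(\mathbf A_2(r))$ *For each $0<\varepsilon<1$ and all sufficiently small $\zeta>0$, the following series are bounded uniformly in $i$, $j\ne i$ and $\theta\in\Theta_i$:*

$$
\sum_{n\ge1}n^{r-1}\sup_{k\ge0}\mathsf P_{i,k,\theta}\Big(\inf_{u\in B_\zeta(\theta)}Z^k_{i,k+n}(u)<(1-\varepsilon)I_i(\theta)n\Big),
$$

$$
\sum_{n\ge1}n^{r-1}\sup_{0\le k\le\zeta n}\mathsf P_{i,k,\theta}\Big(\inf_{u\in B_\zeta(\theta)}Z^k_{i,k+n}(u)-Z^*_{j,k+n}<(1-\varepsilon)I_i(\theta)n\Big).
$$

Given $i$, $\theta$ and $\varepsilon$, we fix such a $\zeta$ and abbreviate $I=I_i(\theta)$ and $B=B_\zeta(\theta)$. Define

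$$
Y_{k,n}=\inf_{u\in B}Z^k_{i,k+n}(u)-\max\{0,\ Z^*_{j,k+n}:j\ne i\},\qquad
p_n=\sup_{0\le k\le\zeta n}\mathsf P_{i,k,\theta}\big(Y_{k,n}<(1-\varepsilon)In\big).
$$

By the union bound, $(\mathbf A_2(r))$ gives

$$
\Upsilon=\sum_{n\ge1}n^{r-1}p_n<\infty,\qquad\text{and in particular}\quad p_n\to0. \tag{3.3}
$$

The optimal delay in [5] is expressed through

$$
b_{i,\beta}(\theta)=\max\Big\{\frac{|\log\beta_{i,i}|}{I_i(\theta)},\ \max_{j\ne i}\frac{|\log\beta_{j,i}|}{\inf_{\vartheta\in\Theta_j}I_{i,j}(\theta,\vartheta)}\Big\}.
$$

The next lemma allows us to dispense with the second term.

**Lemma 1.** *Under $(\mathbf A_1)$ and $(\mathbf A_2(r))$,*

$$
\ell_i/I_i(\theta)\le b_{i,\beta}(\theta)\le\bar\ell_i/I_i(\theta).
$$

**Proof.** The first inequality holds by definition. For the second, let $j\ne i$ and $\vartheta\in\Theta_j$. By (3.3) and (3.2), with $\mathsf P_{i,0,\theta}$-probability tending to one as $n\to\infty$,

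$$
(1-\varepsilon)In\le Y_{0,n}\le Z^0_{i,n}(\theta)-Z^0_{j,n}(\vartheta)\le(1+\varepsilon)I_{i,j}(\theta,\vartheta)n.
$$

Since $\varepsilon$ is arbitrary, $I_{i,j}(\theta,\vartheta)\ge I$. ∎

## 4. Sequential change detection-identification procedure

Let $W_i$ be a probability measure on $\Theta_i$ that gives positive mass to every ball $B_\zeta(\theta)$. For $\varrho=\varrho^{opt}\in(0,1)$, which may depend on $\beta$, put $\pi_k=\varrho(1-\varrho)^k$ and

$$
L_{i,n}=\sum_{k=0}^{n-1}\pi_k\int_{\Theta_i}e^{Z^k_{i,n}(u)}\,W_i(du),\qquad
\widehat L_{j,n}=\sum_{k=0}^{n-1}\pi_k\sup_{\vartheta\in\Theta_j}e^{Z^k_{j,n}(\vartheta)}.
$$

Let $T_i$ be the first $n\ge1$ at which

$$
L_{i,n}\ge A_{i,i}(1-\varrho)^n\qquad\text{and}\qquad L_{i,n}\ge A_{i,j}\widehat L_{j,n}\quad\text{for all }j\ne i, \tag{4.1}
$$

where

$$
A_{i,i}=\frac{s}{\beta_{i,i}(1-\varrho)^{k^*}}-1,\qquad A_{i,j}=\frac{s}{\beta_{j,i}\,\pi_{k^*}}\quad(j\ne i).
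$$

The procedure $\delta^{opt}=(T^{opt},d^{opt})$ of [5] stops at $T^{opt}=\min_iT_i$ and reports an index attaining the minimum. Since $s\ge1+\beta_{i,i}$, the thresholds satisfy

$$
\frac1{\beta_{j,i}}\le A_{i,j}\le\frac{s}{\beta_{j,i}\,\pi_{k^*}}\qquad\text{for all }i,j. \tag{4.2}
$$

**Lemma 2.** *The rule $\delta^{opt}$ satisfies (2.2) and (2.3), and $\mathsf P^*(T^{opt}>k^*)\ge1/s$.*

**Proof.** Write $(T,d)=\delta^{opt}$ and fix $i$. By (2.1), the probability measure $\mathsf Q=\sum_{k\ge0}\pi_k\int\mathsf P_{i,k,u}\,W_i(du)$ has density $M_n=L_{i,n}+(1-\varrho)^n$ with respect to $\mathsf P^*$ on $\mathcal F_n$. The events $E_n=\{T=n,\ d=i\}\in\mathcal F_n$ are disjoint, so

$$
\sum_{n\ge1}\mathsf E^*[M_n\mathbf 1_{E_n}]=\sum_{n\ge1}\mathsf Q(E_n)\le1. \tag{4.3}
$$

Let $j\ne i$, $\vartheta\in\Theta_j$ and $k\le k^*$. On $E_n$, the inequalities (4.1) give

$$
\begin{aligned}
M_n&\ge(1+A_{i,i})(1-\varrho)^n\ge s/\beta_{i,i}&&\text{if }n\le k^*,\\
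M_n&\ge A_{i,j}\,\pi_k\,e^{Z^k_{j,n}(\vartheta)}\ge(s/\beta_{j,i})\,e^{Z^k_{j,n}(\vartheta)}&&\text{if }n>k.
\end{aligned}
$$

Inserting each line into (4.3) and using (2.1), we obtain

$$
\mathsf P^*(T\le k^*,\ d=i)\le\beta_{i,i}/s,\qquad \mathsf P_{j,k,\vartheta}(T>k,\ d=i)\le\beta_{j,i}/s. \tag{4.4}
$$

Summing the first bound over $i$ gives $\mathsf P^*(T>k^*)\ge1-(\operatorname{tr}\beta)/s=1/s$. Each conditioning event in (2.2) and (2.3) contains $\{T>k^*\}$ and belongs to $\mathcal F_k$, so it has probability at least $1/s$ under the relevant measure. Dividing (4.4) by this probability gives both constraints. ∎

## 5. Information lower bound

The window length and the horizon are subject to the following condition from [5].

$(\mathbf H_1)$ *There is $\varrho_\beta\in(0,1)$ with $\varrho_\beta\to0$ such that the numbers*

$$
\alpha_{i,i}=\beta_{i,i}+(1-\varrho_\beta)^{m^*+1},\qquad \alpha_{i,j}=\beta_{i,j}+(1-\varrho_\beta)^{k^*+1}\quad(j\ne i)
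$$

*satisfy $|\log\alpha_{i,j}|\sim|\log\beta_{i,j}|$ for all $i,j$, and $|\log\varrho_\beta|=o(|\log\max_{i,j}\alpha_{i,j}|)$.*

We need only one consequence of it. Since $\alpha_{i,i}<2$ and $|\log\alpha_{i,i}|\to\infty$, eventually $\alpha_{i,i}<1$. Then $(m^*+1)|\log(1-\varrho_\beta)|\ge|\log\alpha_{i,i}|\sim\ell_i$. As $\varrho_\beta\to0$, it follows that

$$
m^*/\ell_i\to\infty. \tag{5.1}
$$

**Remark 1.** Two misprints in the conditions of [5] are corrected here. The definition of $Z^*_{j,n}$ there has $k+n$ in place of $n$ on its right side. The last limit in $(\mathbf H_1)$, that of $\max_{i,j}\big||\log\alpha_{i,j}|/|\log\beta_{i,j}|-1\big|$, is printed as $1$ instead of $0$. In both cases we use the version on which the proofs in [5] rely.

**Proposition 1.** *If (3.1) and (5.1) hold, then for every $i$, $\theta\in\Theta_i$ and fixed $k\ge0$,*

$$
\inf_{\delta\in\mathcal H}\mathcal R_{i,k,\theta}(\delta)\ge(1-o(1))\,\big(\ell_i/I_i(\theta)\big)^r.
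$$

**Proof.** Write $\mathsf P=\mathsf P_{i,k,\theta}$, fix $0<\varepsilon<1$, and let $n=\lfloor(1-\varepsilon)\ell_i/I\rfloor$. Then $n\to\infty$, and eventually $k+n\le m^*$ by (5.1).

For $\delta\in\mathcal H$, the first window in (2.2) gives $\mathsf P^*(T\le m^*,\ d=j)\le\beta_{j,j}$ for every $j$. Together with (2.3) and (2.1), this yields

$$
\begin{aligned}
\mathsf P(T\le k)&=\mathsf P^*(T\le k)\le N\beta_{\max},\\
\mathsf P(T>k,\ d\ne i)&\le N\beta_{\max},\\
\mathsf P(T\le k+n,\ d=i)&\le e^{(1+\varepsilon)In}\beta_{i,i}+\mathsf P\big(Z^k_{i,k+n}(\theta)>(1+\varepsilon)In\big).
\end{aligned} \tag{5.2}
$$

In the last line, the first term is at most $\beta_{i,i}^{\varepsilon^2}$, and the second tends to zero by (3.1). Thus all three probabilities tend to zero uniformly in $\delta\in\mathcal H$. Outside these three events, $T>k+n$ and $d=i$. Hence

$$
\mathcal R_{i,k,\theta}(\delta)\ge n^r\,\mathsf P(T>k+n,\ d=i)\ge(1-o(1))\,n^r
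$$

uniformly in $\delta\in\mathcal H$. Let $\varepsilon\to0$. ∎

## 6. Upper bound and asymptotic optimality

The delay of $\delta^{opt}$ admits a bound that holds for every $\beta$ and every change point.

**Proposition 2.** *Assume $(\mathbf A_2(r))$, and fix $i$, $\theta\in\Theta_i$ and $0<\varepsilon<1$. For every $k\ge0$,*

$$
\mathsf E_{i,k,\theta}(T^{opt}-k)_+^r\le n_k^r+r2^{r-1}\Upsilon,\qquad
n_k=\left\lceil\max\Big\{\frac k\zeta,\ \frac{1}{(1-\varepsilon)I}\log\frac{\max_jA_{i,j}}{\pi_kW_i(B)}\Big\}\right\rceil .
$$

**Proof.** By (4.2), $n_k\ge1$. Let $n\ge n_k$. In $L_{i,k+n}$ keep only the term with index $k$, and integrate only over $B$. Since $(1-\varrho)^{k+n}\le1$ and $\widehat L_{j,k+n}\le e^{Z^*_{j,k+n}}$, on the event $\{Y_{k,n}\ge(1-\varepsilon)In\}$ we have

$$
\frac{L_{i,k+n}}{\max\{(1-\varrho)^{k+n},\ \widehat L_{j,k+n}:j\ne i\}}\ge\pi_kW_i(B)\,e^{Y_{k,n}}\ge\max_jA_{i,j}.
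$$

On this event (4.1) holds at time $k+n$. As $k\le\zeta n$, it follows that $\mathsf P_{i,k,\theta}(T^{opt}>k+n)\le p_n$. Therefore

$$
\mathsf E_{i,k,\theta}(T^{opt}-k)_+^r=\sum_{n\ge0}\big[(n+1)^r-n^r\big]\,\mathsf P_{i,k,\theta}(T^{opt}>k+n)\le n_k^r+\sum_{n\ge n_k}r(2n)^{r-1}p_n,
$$

and (3.3) completes the proof. ∎

The two remaining conditions of [5] concern the thresholds and the parameter $\varrho$.

$(\mathbf H_2)$ *For every $i$, $\ \max_j\log A_{i,j}\sim\log A_{i,i}$.*

$(\mathbf H_3)$ *$|\log\varrho|=o(|\log\beta_{\max}|)$, and for all $i$ and $j\ne i$,*

$$
\big|\log\big(\beta_{i,i}(1-\varrho)^{k^*}\big)\big|\sim|\log\beta_{i,i}|,\qquad |\log(\beta_{i,j}\pi_{k^*})|\sim|\log\beta_{i,j}|.
$$

By $(\mathbf H_3)$, both $|\log\varrho|$ and $k^*|\log(1-\varrho)|$ are $o(\ell_i)$, and hence so is $|\log\pi_{k^*}|$. Then (4.2) gives $\log A_{i,j}=|\log\beta_{j,i}|+o(\ell_i)$ for all $j$. Combining this with $(\mathbf H_2)$, we get

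$$
|\log\pi_{k^*}|=o(\ell_i),\qquad \max_j\log A_{i,j}\sim\bar\ell_i\sim\ell_i. \tag{6.1}
$$

We can now prove Theorem 3 of [5].

**Theorem 1.** *Let $r\ge1$, and assume $(\mathbf A_1)$, $(\mathbf A_2(r))$ and $(\mathbf H_1)$–$(\mathbf H_3)$. Then $\delta^{opt}\in\mathcal H$, and the following hold for every $i$ and $\theta\in\Theta_i$ as $\beta_{\max}\to0$.*

*(i) For every fixed $k\ge0$,*

$$
\inf_{\delta\in\mathcal H}\mathcal R_{i,k,\theta}(\delta)\sim\mathcal R_{i,k,\theta}(\delta^{opt})\sim b^r_{i,\beta}(\theta).
$$

*(ii) For every $k_*\ge1$ with $k_*=o(|\log\beta_{\max}|)$,*

$$
\inf_{\delta\in\mathcal H}\ \max_{1\le k\le k_*}\mathcal R_{i,k,\theta}(\delta)\sim\max_{1\le k\le k_*}\mathcal R_{i,k,\theta}(\delta^{opt})\sim b^r_{i,\beta}(\theta).
$$

**Proof.** Proposition 2 shows that $T^{opt}$ is almost surely finite under every $\mathsf P_{i,k,\theta}$. So $\delta^{opt}\in\mathcal H$ by Lemma 2. By Lemma 1 and (6.1), $b_{i,\beta}(\theta)\sim\ell_i/I$.

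Let $K$ be the single change point in case (i), and the set of integers in $[1,k_*]$ in case (ii). Then $\max K=o(\ell_i)$, so eventually $\max K\le k^*$ by (5.1). For $k\in K$ we thus have $\pi_k\ge\pi_{k^*}$ and, by Lemma 2, $\mathsf P_{i,k,\theta}(T^{opt}>k)\ge1/s$. Since $\zeta$, $W_i(B)$ and $\Upsilon$ do not depend on $\beta$, and $s\to1$, Proposition 2 and (6.1) give

$$
\max_{k\in K}\mathcal R_{i,k,\theta}(\delta^{opt})\le s\Big(\max_{k\in K}n_k^r+r2^{r-1}\Upsilon\Big)\le(1+o(1))\Big(\frac{\ell_i}{(1-\varepsilon)I}\Big)^r. \tag{6.2}
$$

Let $\varepsilon\to0$, and apply Proposition 1 at the fixed change point $\min K$. We obtain

$$
(1-o(1))\Big(\frac{\ell_i}{I}\Big)^r\le\inf_{\delta\in\mathcal H}\max_{k\in K}\mathcal R_{i,k,\theta}(\delta)\le\max_{k\in K}\mathcal R_{i,k,\theta}(\delta^{opt})\le(1+o(1))\Big(\frac{\ell_i}{I}\Big)^r,
$$

which proves both assertions. ∎

## 7. Conclusion

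The proof has two by-products.

1. The window length is immaterial. Theorem 1 holds for any $m^*\ge1$ if $(\mathbf H_1)$ is replaced by the weaker condition that $k^*/\ell_i\to\infty$ for all $i$. Indeed, every positive integer $l\le k^*-1$ lies in one of the windows in (2.2), so $\mathsf P^*(T=l,\ d=j)\le\beta_{j,j}$. The first bound in (5.2) then acquires a factor $k$, and the term $\beta_{i,i}^{\varepsilon^2}$ a factor $k+n=O(\ell_i)$. Both still tend to zero. The only other use of (5.1) was to ensure $\max K\le k^*$.

2. If the sets $\Theta_i$ are bounded, the upper bound is uniform in $\theta$. Cover $\Theta_i$ by finitely many balls $B_{\zeta/2}(\theta')$ with $\theta'\in\Theta_i$. Every $B_\zeta(\theta)$ contains one of them, so $\inf_\theta W_i(B_\zeta(\theta))>0$. Since $\Upsilon$ and $I_i$ are bounded in $\theta$, the term $o(1)$ in (6.2) is uniform in $\theta$. For $k_*$ as in Theorem 1, put

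   $$
   \mathcal R^*(\delta)=\max_i\ \sup_{\theta\in\Theta_i}\ \max_{1\le k\le k_*}\frac{\mathcal R_{i,k,\theta}(\delta)}{b^r_{i,\beta}(\theta)}.
   $$

   Then (6.2) and Lemma 1 give $\limsup\mathcal R^*(\delta^{opt})\le1$, while Theorem 1(i) gives $\liminf\inf_{\delta\in\mathcal H}\mathcal R^*(\delta)\ge1$. For bounded parameter sets this proves the robust optimality statement [5, Theorem 4], whose proof is omitted there. Theorem 1 itself requires no boundedness.
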